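\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Ag}{\mathscr{A}_{g,\delta}}
\newcommand{\Am}{\overline{\mathscr{A}}^{m}_{g,\delta}}
\newcommand{\Ator}{\overline{\mathscr{A}}^{\mathrm{tor}}_{g,\delta}}
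\newcommand{\AP}{\overline{\mathscr{AP}}_{g,d}}
\newcommand{\an}{\mathrm{an}}

\title[Canonical Degenerations and Stable Pairs]{Canonical Degenerations of Polarized Abelian Varieties and Stable Pairs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu characterized the families pulled back from the compactification $\Am$ of the moduli of polarized abelian varieties: they are the families on which the theta group extends and the balanced divisors are stable. We give a short proof of this theorem. The computations are made over discrete valuation rings that dominate the base, and so all have the same closed fiber. We use neither the moduli theory of stable semiabelic pairs nor Fourier expansions over a base of higher dimension, and the base need not be complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

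\subsection{Results and Motivations}
This note is about a recognition problem.

\begin{question}\label{question}
Suppose a degenerating family of polarized abelian varieties has already been filled in. How can one tell, from the family itself, that the filling is the \emph{canonical} one?
\end{question}

The canonical fillings come from Mumford's construction \cite{Mum72}, in the form given to it by Alexeev and Nakamura \cite{AN}. For a principal polarization they are recognized by the theta divisor, which must contain no orbit of the semiabelian group \cite{Alex02}. In higher degree there are many divisors, and one has to know which of them to test.

\begin{example}\label{Hesse}
Take the cubics $t(x^3+y^3+z^3)+xyz=0$ near $t=0$. Up to scalars, the theta group is generated by $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$ and the cyclic permutation. The first generator preserves each side of the triangle $xyz=0$, and its eigenvectors are $x,y,z$. Adding up the translates of one eigenvector gives $x+y+z$, which vanishes at none of the three nodes. The nodes also record where the family lies in the moduli space. Each has local equation $z_+z_-=t$. The Tate parameter is a unit times $t^3$, and it is the cube root $t$ that gives a coordinate on the compactified stack.
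\end{example}

Compactifications in higher degree were constructed by Nakamura (\cite{Nak99}, \cite{Nak10}) and by Olsson \cite{Ols08}, and both authors extend the theta group over the boundary. Nakamura also uses sections of the theta representation to map his space to Alexeev's space $\AP$ of stable pairs; see the survey \cite{Nak14}. In \cite{Zhu}, Zhu constructs a toroidal version $\Am$ of Olsson's stack, carrying a family called the AN family. Zhu then defines a set $S(K_2)$ of \emph{balanced} divisors, which generalize $x+y+z=0$, by means of a finite subgroup $G(M)$ of the theta group. The main result there (\cite{Zhu} Theorem 1.3, stated precisely as Theorem 4.13) answers Question~\ref{question}. We prove it as Theorem~\ref{main}.

\begin{theorem}\label{intro}
Let $S$ be the spectrum of a strictly henselian, Noetherian, normal local domain over $\mathbf{Z}[1/d,\zeta_M]$. Let $(\cX,G,\cL,\varrho)$ be a polarized stable semiabelic scheme over $S$ whose generic fiber is abelian, with polarization of type $\delta$. This family is the pull-back of the AN family along a morphism $S\to\Am$ if and only if $G(M)$ extends over $S$ and $(\cX,G,\Theta,\varrho)$ lies in $\AP$ for one, or equivalently every, $\Theta\in S(K_2)$. The morphism is unique up to isomorphism.
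\end{theorem}

The proof in \cite{Zhu} assumes in addition that the base is complete along an ideal. For one direction, it identifies the Fourier decomposition of $\pi_*\cL$ over this base with a decomposition into irreducible representations, and extends the theta group through the degeneration data. For the other, it uses that $\AP$ is a proper algebraic stack with finite diagonal, together with the local charts of this stack and the specialization of the cell complexes of the fibers.

We need none of these steps. Call a discrete valuation ring a \emph{test ring} if it dominates the base. Our argument has four parts.
\begin{enumerate}
\item Over a test ring, balanced divisors are stable on the AN model, because an element of finite order cannot shift valuations (Proposition~\ref{balanced is stable}).
\item Over a test ring, a stable pair is determined by its generic fiber. This is seen on the closure of a graph (Lemma~\ref{rigidity}), and it replaces the theory of the stack $\AP$.
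\item An isomorphism that extends over all test rings extends over $S$, because $\PGL_N$ is affine (Proposition~\ref{extend}). This one statement extends the theta group in one direction of the theorem and identifies the two families in the other.
\item All test rings have the same closed fiber, and hence the same second Voronoi cone. As in Example~\ref{Hesse}, the nodes then supply the boundary coordinates of the map to $\Am$ (Lemma~\ref{nodes}).
\end{enumerate}

Like \cite{Zhu}, we rely on the degeneration theory of Faltings--Chai and on their criterion for mapping to a toroidal compactification, which concerns the group $G$ alone. From \cite{Zhu} we take only the construction of the objects named in the theorem. From \cite{Alex02} we take definitions and a vanishing theorem, the latter only to set up the set $S(K_2)$.

\subsection{Outline of the Paper}
Sect.~\ref{2} recalls the AN construction and the stack $\Am$. Parts (1) and (2) are proved in Sect.~\ref{3}, and parts (3) and (4) in Sect.~\ref{4.1} and Sect.~\ref{4.2}. The theorem is deduced in Sect.~\ref{4.3}.

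\subsection{Acknowledgements}
The observation behind Proposition~\ref{balanced is stable}, that the theta group forces the Fourier coefficients to have quadratic valuations, is Zhu's. So is the plan of comparing models over valuation rings before applying the Faltings--Chai criterion. The statement of Lemma~\ref{rigidity} is due to Alexeev (\cite{Alex02} Sect.~5.7); our proof adapts the usual argument for the uniqueness of canonical models (cf.\ \cite{KM98}). Test rings are taken from the formulation of the criterion in \cite{FC} and \cite{Lan13}. Reading bending parameters from local equations is standard for toric degenerations (see \cite{GS} and the survey \cite{EGS}), and smoothing parameters of nodes play the same role in the Mumford--Namikawa extension of the Torelli map \cite{Nam76}.

\subsection{Conventions and Notations}\label{conventions}
Fix a type $\delta=(\delta_1,\dots,\delta_g)$. Put $d=\prod\delta_i$, $M=2\delta_g$ and $k=\mathbf{Z}[1/d,\zeta_M]$. The base $S=\spec R$ is as in Theorem~\ref{intro}, with fraction field $K$ and generic point $\eta$. A subscript $0$ denotes the closed fiber.

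A \emph{family} $(\cX,G,\cL)$ is a polarized stable semiabelic scheme (\cite{Alex02} Definition 1.1.14) with abelian generic fiber of type $\delta$; we omit the action $\varrho$ from the notation. In particular $\cX$ is flat and projective with geometrically reduced and connected fibers, $\cL$ is ample, and the semiabelian scheme $G$ has finitely many orbits on each geometric fiber. The generic fiber is a $G_\eta$-torsor, and $\cL$ induces a polarization $\lambda$ on $G_\eta$. Its kernel $K(\lambda)$ is \'etale and is killed by $\delta_g$.

An \emph{isomorphism} between two families with the same $G$ is an equivariant isomorphism $u$ with $u^*\cL'\cong\cL$. If the families also have the same $\lambda$, then the isomorphisms between their geometric generic fibers form a torsor under $K(\lambda)$, since $\lambda$ is surjective.

\begin{definition}
A section $\vartheta$ of $\cL$ is \emph{stable} if it vanishes identically on no orbit of any geometric fiber.
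\end{definition}

The zero scheme $\Theta$ is then a relative Cartier divisor, because the fibers are reduced and their components are unions of orbits. So stability is the condition for $(\cX,G,\Theta)$ to be an object of $\AP$. It suffices to check it on the closed fiber: the set $G\cdot\{\vartheta\neq0\}$ is open, and an open subset of $\cX$ containing $\cX_0$ is all of $\cX$.

\begin{definition}
A \emph{test ring} of $R$ is a complete discrete valuation ring $V$ with algebraically closed residue field, together with an injective local homomorphism $R\to V$. We write $F$ for its fraction field, $v$ for its valuation and $t$ for a uniformizer. A statement holds for \emph{large} test rings if every test ring has a finite extension over which it holds, and continues to hold after further finite extensions.
\end{definition}

\begin{lemma}\label{test}
If $f\in K^*$ satisfies $v(f)\geqslant0$ for all large test rings, then $f\in R$.
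\end{lemma}
\begin{proof}
Suppose $f\notin R$. Then $f^{-1}$ and the maximal ideal of $R$ generate a proper ideal of $R[f^{-1}]$, as otherwise $f$ would be integral over $R$. Localize at a maximal ideal containing this ideal. The resulting ring is dominated by a discrete valuation ring (\cite{EGA} II 7.1.7), and hence by a test ring. On that test ring and all its extensions, $v(f)<0$.
\end{proof}

\section{The Toroidal Compactification and AN Families}\label{2}

\subsection{AN Models: The Setup}\label{2.1}
Let $X$ be a lattice and $B$ a positive definite symmetric form on $X_\mathbf{R}$. Let $q(x)$ be $\frac12B(x,x)$ plus a linear function, and let $\varphi$ be the lower convex envelope of $q|_X$. The domains of linearity of $\varphi$ and their faces form the Delaunay paving $\sP$ of $B$. It is invariant under translation by $X$, and its set of vertices is $X$. The closure of the set of forms with paving $\sP$ is the second Voronoi cone $C(\sP)$.

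A \emph{wall} is a cell $\rho$ of codimension one. Across $\rho$ the slope of $\varphi$ jumps by $p_\rho(B)$ times a primitive conormal vector. This positive number is the \emph{bending parameter}. It is linear in $B\in C(\sP)$, and it is unchanged when $\rho$ is translated by $X$.

Let $G$ be a semiabelian scheme over a test ring $V$, with abelian generic fiber and a polarization $\lambda$ of type $\delta$. We recall its uniformization (\cite{FC} Chap.~II, III; \cite{BL}). There is a Raynaud extension
\[
1\to T\to\widetilde G\xrightarrow{\ \pi\ }A\to 0,\qquad \widetilde G=\spec_A\bigoplus_{x\in X}\cO_x,
\]
where $X$ is the character group of $T$, and a lattice $Y\subset\widetilde G(F)$ with $G_F^\an=\widetilde G_F^\an/Y$. The polarization gives an injection $\phi:Y\to X$ whose index divides $d$. The valuations of the periods define a positive definite form $B_V$ on $X_\mathbf{R}$, which depends only on $(G,\lambda)$. Under extension of $V$ it is multiplied by the ramification index.

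For large $V$, choose an ample sheaf $\cM$ on $A$ and an action of $Y$ on $\pi^*\cM_F$ whose quotient induces $\lambda$. Put $\cM_x=\cM\otimes\cO_x$. An element $y\in Y$ carries $\cM_x$ onto $t^{q(x+\phi y)-q(x)}\cM_{x+\phi y}$, where $q$ is a function as above for $B=B_V$. For large $V$ the affine pieces of $\varphi$ are integral, and $Y$ acts on
\begin{equation}\label{AN}
\widetilde\cX=\proj_A\Big(\cO_A\oplus\bigoplus_{n\geqslant1,\ x\in X}t^{n\varphi(x/n)}\,\cM^n\otimes\cO_x\Big).
\end{equation}
The quotient by $Y$ of the formal completion of $(\widetilde\cX,\cO(1))$ algebraizes to a family $(\cX,G,\cL)$ (\cite{AN} Sect.~3; \cite{Alex02} Sect.~5.7). Its generic fiber is $(\widetilde G_F^\an,\pi^*\cM)/Y$. We call any family obtained in this way an \emph{AN model} of $(G,\lambda)$. The construction commutes with extension of $V$.

The scheme \eqref{AN} is covered by the charts $\spec_A\bigoplus_x t^{\psi_\omega(x)}\cO_x$ for $\omega\in\sP$, where $\psi_\omega(x)$ is the derivative of $\varphi$ in the direction $x$ at an interior point of $\omega$. The quotient map by $Y$ is \'etale. We read off three facts.

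\begin{itemize}
\item[(A1)] The orbits in $\cX_0$ correspond to the cells of $\sP$ modulo $\phi(Y)$. The closed orbits correspond to the vertices, and are copies of $A_0$. If $\xi$ lies in the orbit of $\omega$, the normalized closure of $T_0\xi$, polarized by $\cL$, is the toric variety of the polytope $\omega$.
\item[(A2)] At a closed point of the orbit of a wall $\rho$, the completed local ring of $\cX$ is
\[
V[[z_+,z_-,z_1,\dots,z_{g-1}]]/(z_+z_--t^{p_\rho(B_V)}),
\]
and the orbit is given by $z_+=z_-=t=0$. Indeed, in a suitable basis of $X$, the function $\psi_\rho$ is $p_\rho(B_V)\max(0,x_1)$ plus an integral linear function.
\item[(A3)] A section $s\in\HH^0(\cX_F,\cL_F)$ has a Fourier expansion $\sum_xs_x$ with $s_x\in\HH^0(A_F,\cM_x)$. Put
\[
\nu_s(x)=\sup\{n: s_x\in t^{\,n+q(x)}\HH^0(A,\cM_x)\}\in\mathbf{Z}\cup\{\infty\}.
\]
Since $s$ is $Y$-invariant, $\nu_s$ is $\phi(Y)$-periodic. If $\nu_s\geqslant0$, all the $s_x$ lie in the algebra \eqref{AN}, and their sum converges on each completed chart. Then $s$ is a section of $\cL$, and its restriction to the closed orbit of the vertex $x$ is $t^{-q(x)}s_x$ modulo $t$.
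\end{itemize}

\subsection{The Stack and Its Charts}\label{2.2}
At a cusp with data $\phi:Y\to X$, let $\bL$ be the lattice of linear functions of $B$ generated by the $B(\phi y,x)$. The Faltings--Chai construction, applied to the cones $C(\sP)$, gives a toroidal compactification $\Ator$ of $\Ag$. Its chart along the stratum of $\sP$ is smooth over $\spec k[C(\sP)^\vee\cap\bL]$.

Let $\bL_\sP\supset\bL$ be the lattice generated by the bending parameters of the Delaunay triangulations that refine $\sP$,\footnote{In \cite{Zhu} the lattice of a triangulation is defined as the dual of the lattice of integral piecewise affine functions. This is the same, since such a function is integral up to an affine function exactly when its bending parameters are integers.} and let $D=\Hom(\bL_\sP/\bL,\mathbb{G}_m)$. The stack $\Am$ is defined by changing the base of each chart along
\begin{equation}\label{root}
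\big[\spec k[C(\sP)^\vee\cap\bL_\sP]\,/\,D\big]\longrightarrow\spec k[C(\sP)^\vee\cap\bL]
\end{equation}
(\cite{Zhu} Sect.~3). It has finite diagonal and contains $\Ag$ as an open substack.

Over a completed chart, the \emph{AN family} is defined by the formula \eqref{AN}, with the powers of $t$ replaced by monomials on the chart.\footnote{The family is specified on the charts. Since our bases are strictly henselian, this is enough to pull it back.} Consider a morphism $\spec V\to\Am$ that sends the generic point to $\Ag$. It turns each monomial into a unit times a power of $t$, so the pull-back of the AN family is an AN model.

Now let $G$ be semiabelian over $S$, and let $X$ be the character group of the toric part $T_0$ of $G_0$. The forms $B_V$ of all test rings are defined on this one lattice. We use the standard extension criterion in the following form.

\begin{theorem}[Faltings--Chai]\label{FC}
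Let $G$ be a semiabelian scheme over $S$ whose generic fiber is abelian, with a polarization of type $\delta$. Suppose the forms $B_V$ of all test rings have the same Delaunay paving $\sP$. Then $\eta\to\Ag$ extends to a morphism $S\to\Ator$, which factors through the chart of $\sP$. The pull-back $\tau(\ell)\in K^*$ of a monomial $\ell\in\bL$ satisfies $v(\tau(\ell))=\ell(B_V)$.
\end{theorem}

See (\cite{FC} Chap.~IV Lemma 5.2 and Theorem 5.7), and (\cite{Lan13} Theorem 6.4.1.1) for polarizations of any degree invertible on the base. The criterion expresses that the chart of a cone represents the degeneration data whose forms lie in that cone. It does not depend on the smoothness of the cones, which these books assume in order to obtain a smooth stack (cf.\ \cite{Lan17}).

\section{The Theta Group and Stable Pairs over a Test Ring}\label{3}

\subsection{Balanced Sections}
Let $(\cX,G,\cL)$ be a family over $S$. The group $G[d]$ is \'etale over $S$, so each point of $T_0[d]$ lifts to a unique section of $G[d]$. Let $K_2$ be the group of those lifts whose generic point lies in $K(\lambda)$. It is unchanged on passing to a test ring. There it is the kernel of the isogeny of tori dual to $\phi$, so its character group is $\widehat K_2=X/\phi(Y)$.

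The theta group is the group of automorphisms of $(\cX_\eta,\cL_\eta)$ that cover translations \cite{Mum66}. It is a central extension of $K(\lambda)$ by $\mathbb{G}_m$ with a perfect commutator pairing. Commutators are killed by $\delta_g$, so the $M$-th power is a homomorphism. Its kernel $G(M)$ is an extension of $K(\lambda)$ by $\mu_M$. The commutator with $K_2$ gives a surjection $w:G(M)\to\widehat K_2$.

A \emph{weight vector} is a nonzero section that is an eigenvector for all elements of the theta group above $K_2$. An element $\theta\in G(M)$ changes its weight by $w(\theta)$. In the uniformization over a large test ring, $a\in K_2\subset T$ lifts to the operator that multiplies $s_x$ by $x(a)$. Hence the weight vectors are the nonzero sections whose Fourier expansion is supported on one coset of $\phi(Y)$, and the weights correspond to the cosets.

\begin{definition}[\cite{Zhu}]\label{balanced}
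Over an extension field of $K$, a section is \emph{balanced} if it has the form
\begin{equation}\label{sum}
\vartheta=\sum_{\alpha\in\widehat K_2}\theta_\alpha\vartheta_0,
\end{equation}
where $\vartheta_0$ is a weight vector and $\theta_\alpha$ is a point of $G(M)$ with $w(\theta_\alpha)=\alpha$, all defined over that field.\footnote{In \cite{Zhu}, $\vartheta_0$ is taken from an irreducible submodule for $\ker w$. These submodules are the weight spaces, because $G(M)$ acts irreducibly on the sections \cite{Mum66} and $G(M)/\ker w$ permutes the weight spaces simply transitively.}
\end{definition}

Balanced sections exist over a finite extension of $K$. An isomorphism of generic fibers carries balanced sections to balanced sections.

\begin{proposition}\label{balanced is stable}
On an AN model $(\cX,G,\cL)$ over $V$, every balanced section of $\cL_F$ is a scalar multiple of a stable section of $\cL$.
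\end{proposition}
\begin{proof}
For $s\neq0$, let $m(s)$ be the minimum of the periodic function $\nu_s$. We claim that $m(\theta s)=m(s)$ for every $\theta\in G(M)(F)$.

Lift the translation underlying $\theta$ to $z\in\widetilde G(F)$, and put $\bar z=\pi(z)\in A(F)=A(V)$. On $\widetilde G_F^\an$ we have $\theta s=\epsilon\cdot T_z^*s$, where $\epsilon$ is a nowhere vanishing section of $\pi^*(\cM\otimes T_{\bar z}^*\cM^{-1})$. An invertible rigid analytic function on a split torus is a constant times a character. So over each point of $A_F$ exactly one Fourier coefficient of $\epsilon$ is nonzero. Since $A_F$ is irreducible, it is always the same coefficient $\epsilon_\beta$.

Therefore $(\theta s)_{x+\beta}$ is the image of $T_{\bar z}^*s_x$ under an isomorphism $T_{\bar z}^*\cM_x\to\cM_{x+\beta}$ over $A_F$. Like any isomorphism over $A_F$ between line bundles on $A$, this is a power of $t$ times an isomorphism over $A$. It is the product of $\epsilon_\beta$ with the isomorphism $T_{\bar z}^*\cO_x\to\cO_x$ given by $z$, which is multiplicative in $x$. So the exponent of $t$ is an affine function of $x$. As $q(x+\beta)-q(x)$ is also affine, we get
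\[
\nu_{\theta s}(x+\beta)=\nu_s(x)+e(x),
\]
with $e$ affine and independent of $s$. By periodicity $e$ is constant on a coset of $\phi(Y)$, and hence constant. Thus $m(\theta s)=m(s)+e$ for all $s\neq0$, and $\theta^M=1$ gives $e=0$. This proves the claim.

Each coset of $\phi(Y)$ supports exactly one term of \eqref{sum}. On that coset $\nu_\vartheta$ equals $m(\theta_\alpha\vartheta_0)=m(\vartheta_0)$. After scaling, $\nu_\vartheta$ is therefore identically zero. By (A3), $\vartheta$ is a section of $\cL$ that is nonzero on every closed orbit of $\cX_0$. Every orbit has a closed orbit in its closure, so $\vartheta$ is stable.
\end{proof}

\subsection{Uniqueness of Stable Pairs}

\begin{lemma}\label{rigidity}
Let $(\cX,G,\cL)$ and $(\cX',G,\cL')$ be families over $V$, and let $\Theta$ and $\Theta'$ be the divisors of stable sections. Every isomorphism of the generic fibers that takes $\Theta_F$ to $\Theta'_F$ extends to an isomorphism of the families.
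\end{lemma}
\begin{proof}
Let $\Gamma\subset\cX\times_V\cX'$ be the closure of the graph. It is invariant under the diagonal action of $G$. Since $G_0$ is connected, each irreducible component of $\Gamma_0$ is invariant as well. The images of such a component in $\cX$ and $\cX'$ contain orbits, so they lie in neither $\Theta$ nor $\Theta'$.

Let $W$ be the normalization of $\Gamma$. It is finite over $\Gamma$, so each component of $W_0$ maps onto a component of $\Gamma_0$. Hence the pull-backs of $\Theta$ and $\Theta'$ to $W$ have no vertical components. They agree on $W_F$, so they are the same divisor $E$. The schemes $\cX$ and $\cX'$ are normal, being flat over $V$ with smooth generic fiber and reduced closed fiber. As $W$ is proper and birational over both,
\[
\HH^0(\cX,n\Theta)=\HH^0(W,nE)=\HH^0(\cX',n\Theta')\qquad(n\geqslant0).
\]
Both $\Theta$ and $\Theta'$ are ample, so taking $\proj$ gives an isomorphism $(\cX,\Theta)\cong(\cX',\Theta')$. It is equivariant because it is so on the generic fiber.
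\end{proof}

\section{Extending over the Base}\label{4}

\begin{definition}
A family over $S$ is \emph{of AN type} if it is isomorphic to an AN model over all large test rings.
\end{definition}

\subsection{Extending Isomorphisms}\label{4.1}

\begin{proposition}\label{extend}
Let $(\cX,G,\cL)$ and $(\cX',G,\cL')$ be families of AN type over $S$ with the same polarization $\lambda$. Then every isomorphism $u$ between their geometric generic fibers is induced by an isomorphism over $S$.
\end{proposition}
\begin{proof}
Since $K(\lambda)$ is \'etale, $u$ is defined over a finite Galois extension $K'/K$. The normalization $R'$ of $R$ in $K'$ is finite over $R$. Since $R$ is strictly henselian, $R'$ is local and the Galois group acts trivially on its residue field. Take $n$ so large that $\cL^n$ and $\cL'^n$ are very ample and have no higher cohomology on the fibers, and choose $R$-bases of their sections. Then $u$ is given by an element $U\in\PGL_N(K')$.

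Let $V$ be a large test ring of $R'$. It is also a test ring of $R$, so both families are AN models over $V$. The isomorphism $u$ takes a balanced divisor on $\cX_F$ to one on $\cX'_F$. By Proposition~\ref{balanced is stable} and Lemma~\ref{rigidity}, $u$ extends over $V$, and so $U\in\PGL_N(V)$. As $\PGL_N$ is affine, Lemma~\ref{test} gives $U\in\PGL_N(R')$.

For $\gamma\in\mathrm{Gal}(K'/K)$, the element $H=U^{-1}\gamma(U)$ represents translation by a point of $K(\lambda)$, so $H^d=1$. Also $H\equiv1$ modulo the maximal ideal of $R'$. In a faithful linear representation of $\PGL_N$, the matrix $1+H+\dots+H^{d-1}$ reduces to $d$ and is thus invertible. It annihilates $H-1$, so $H=1$. Therefore $U\in\PGL_N(R)$.

By flatness $U$ maps $\cX$ equivariantly onto $\cX'$. This extends $u$, and $u^*\cL'^n\cong\cL^n$. The same argument applies to $n+1$, so $u^*\cL'\cong\cL$.
\end{proof}

\subsection{Extending the Classifying Morphism}\label{4.2}

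\begin{lemma}\label{nodes}
Let $(\cX,G,\cL)$ be a family of AN type over $S$.
\begin{itemize}
\item[a)] The forms $B_V$ of all test rings have the same Delaunay paving $\sP$.
\item[b)] For each wall $\rho$ of $\sP$ there is $f_\rho\in R$ such that $v(f_\rho)=p_\rho(B_V)$ for all test rings.
\end{itemize}
\end{lemma}
\begin{proof}
Both statements can be checked on large test rings.

For a), let $\xi$ be a geometric point of $\cX_0$. The normalized closure of $T_0\xi$, polarized by $\cL$, defines a lattice polytope in $X_\mathbf{R}$ up to translation by $X$. This polytope depends only on the orbit of $\xi$, and is unchanged by extension of the residue field. By (A1) and the $X$-invariance of Delaunay pavings, the paving of $B_V$ consists of all translates of these polytopes. This description does not involve $V$.

For b), let $\Sigma\subset\cX_0$ be the singular subscheme, defined by the $g$-th Fitting ideal of the differentials. By (A2), the orbit of a wall is a smooth open subset of $\Sigma$ of dimension $g-1$, after extension of the residue field. The residue field of $R$ is separably closed, so the orbit of $\rho$ contains a rational point $\xi$ of $\cX_0$. Choose $h_1,\dots,h_{g-1}\in\cO_{\cX,\xi}$ that restrict to regular parameters of $\Sigma$, and let $Z$ be their zero scheme near $\xi$.

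Over any large test ring, the cell of $\xi$ is a translate of $\rho$, by the proof of a). In (A2), the $h_i$ form a coordinate system modulo $(z_+,z_-,t)$, so we may take $z_i=h_i$. Then
\begin{equation}\label{slice}
\widehat\cO_{Z_V,\xi}\cong V[[z_+,z_-]]/(z_+z_--t^{p_\rho(B_V)}).
\end{equation}
In particular the $h_i$ form a regular sequence on $\cX_0$ at $\xi$. So $Z$ is flat over $S$ at $\xi$, and $Z_0$ has a node there. A flat family of curves is given \'etale locally at a node by an equation $z_+z_-=f$, with $f$ a function on the base (\cite{Stacks} Tag 0CBY). As $R$ is strictly henselian, we obtain such an element $f_\rho\in R$. The relative singular subscheme of $Z_V$ at $\xi$ is then $\spec V/(f_\rho)$. By \eqref{slice} it is also $\spec V/(t^{p_\rho(B_V)})$.
\end{proof}

\begin{proposition}\label{classify}
For a family of AN type over $S$, the morphism $\eta\to\Ag$ defined by $(G_\eta,\lambda)$ extends to a morphism $S\to\Am$.
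\end{proposition}
\begin{proof}
Lemma~\ref{nodes} a) and Theorem~\ref{FC} give a morphism $S\to\Ator$ and a homomorphism $\tau:\bL\to K^*$. It remains to lift this morphism along \eqref{root}.

On $C(\sP)$, each generator of $\bL_\sP$ restricts either to zero or to some $p_\rho$. We can therefore send a basis of $\bL_\sP$ to Laurent monomials in the $f_\rho$ so that the resulting homomorphism $h:\bL_\sP\to K^*$ satisfies $v(h(\ell))=\ell(B_V)$ for all test rings. By Lemma~\ref{test}, $h$ maps $C(\sP)^\vee\cap\bL_\sP$ into $R$, and $\tau/h$ maps $\bL$ into $R^*$. The extensions $\chi$ of $\tau/h$ to a character of $\bL_\sP$ form a $D$-torsor over $S$. The rule $\chi\mapsto\chi h$ is an equivariant morphism from this torsor to $\spec k[C(\sP)^\vee\cap\bL_\sP]$, and it lies over $\tau$. This is the required lift.
\end{proof}

\subsection{The Characterization by Stable Pairs}\label{4.3}
We say that $G(M)$ \emph{extends over $S$} if every translation by a geometric point of $K(\lambda)$ is induced by an automorphism of $(\cX,\cL)$ over $S$. The $\delta_g$-th power of such an automorphism is a unit of $R$. This unit has a $\delta_g$-th root, so we can scale the automorphism to have order dividing $\delta_g$. Consequently $G(M)$ is the generic fiber of a finite flat group scheme acting on $(\cX,\cL)$, namely an extension of the constant group $K(\lambda)$ by $\mu_M$. Since $\zeta_M\in R$, all geometric points of $G(M)$ are sections over $S$.

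In this situation the \emph{balanced set} $S(K_2)$ consists of the zero schemes of the sections \eqref{sum} for which $\vartheta_0\in\HH^0(\cX,\cL)$ is nonzero on $\cX_0$. This set is not empty. Indeed, an ample sheaf on a projective stable semiabelic variety has no higher cohomology (\cite{Alex02} Theorem 5.4.1), so $\HH^0(\cX,\cL)$ is free of rank $d$ and commutes with base change. It is the direct sum of its weight spaces, because the order of $K_2$ is invertible in $R$.

The conditions of Theorem~\ref{intro}, for one divisor or for every divisor, are implied by b) below and imply c). So the following statement contains that theorem.

\begin{theorem}\label{main}
For a family $(\cX,G,\cL)$ over $S$, the following are equivalent.
\begin{itemize}
\item[a)] It is the pull-back of the AN family along a morphism $\Phi:S\to\Am$.
\item[b)] The group $G(M)$ extends over $S$, and $(\cX,G,\Theta)$ lies in $\AP$ for every $\Theta\in S(K_2)$.
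\item[c)] Some stable section of $\cL$ is balanced on the geometric generic fiber.
\end{itemize}
The morphism $\Phi$ in a) is unique up to isomorphism.
\end{theorem}
\begin{proof}
Assume a). The family is of AN type by Sect.~\ref{2.2}. Proposition~\ref{extend}, with $\cX'=\cX$, shows that $G(M)$ extends over $S$. Let $\vartheta$ be a section \eqref{sum} defining a member of $S(K_2)$. Its terms restrict to nonzero sections on $\cX_0$ with distinct weights, so $\vartheta$ is nonzero on $\cX_0$. Over a large test ring, $c\vartheta$ is stable for some $c\in F^*$, by Proposition~\ref{balanced is stable}. Both $\vartheta$ and $c\vartheta$ are nonzero on the closed fiber, so $c$ is a unit. Hence $\vartheta$ vanishes on no orbit of the closed fiber, and it is stable over $S$. This proves b).

Condition b) implies c), since $S(K_2)$ is not empty.

Assume c), and let $\vartheta$ be the given section. Over a large test ring, choose an AN model of $(G_V,\lambda)$ and an isomorphism of its generic fiber with $(\cX_F,\cL_F)$. By Proposition~\ref{balanced is stable}, a multiple of $\vartheta$ is stable on the AN model. By Lemma~\ref{rigidity}, this model is isomorphic to $(\cX_V,G_V,\cL_V)$. So our family is of AN type, and Proposition~\ref{classify} gives a morphism $\Phi:S\to\Am$.

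Let $(\cX',G',\cL')$ be the pull-back of the AN family along $\Phi$. The polarized abelian varieties $G_\eta$ and $G'_\eta$ are isomorphic. Homomorphisms of semiabelian schemes over a Noetherian normal base extend from the generic point (\cite{FC} Chap.~I Proposition 2.7), so we may identify $(G',\lambda')$ with $(G,\lambda)$. The two families are of AN type and have isomorphic geometric generic fibers. By Proposition~\ref{extend} they are isomorphic over $S$. This proves a).

Finally, two morphisms as in a) are isomorphic over $\eta$, where both classify $(G_\eta,\lambda)$. The scheme of isomorphisms between them is finite over $S$. Since $R$ is normal, its $K$-point extends to a section.
\end{proof}

\begin{remark}
Over a normal local base that is not strictly henselian, the balanced set is defined only after an \'etale base change. The strict henselization of such a base is again Noetherian and normal, so Theorem~\ref{main} applies to it directly, whether or not it is complete.
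\end{remark}

\end{document}
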